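\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\begin{document}

\title{\Large Finding $k$ Pairwise Intersecting Segments\\ Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to find $k$ pairwise intersecting segments among $n$ line segments in the plane, or determine that there are none, in deterministic time $n^2(k\log n)^{O(k^2)}$. Thus the clique problem for segment intersection graphs, given by their segments, is fixed-parameter tractable. The best previous bound known to us was $O(n^{0.565k+O(1)})$. When the segments all cross a given line, the time improves to $n(k\log n)^{O(k^2)}$. As a consequence, for every fixed $k$, we can test in near-quadratic time whether a straight-line graph drawing is $k$-quasi-planar.
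\end{abstract}

\section{Introduction}

Given a collection of line segments in the plane, how quickly can we tell whether some $k$ of them all cross each other? In terms of the \emph{intersection graph}, which has a vertex for each segment and an edge for each intersecting pair, we are asking for a clique of size $k$. Kratochv\'{\i}l and Ne\v{s}et\v{r}il~\cite{KN} raised the question of the complexity of this problem in 1990, and Cabello, Cardinal, and Langerman~\cite{CCL} eventually showed it to be NP-hard when $k$ is part of the input. That leaves open the case of small $k$. Trying all $k$-tuples takes time roughly $n^k$, and in arbitrary graphs the exponent is believed to have to grow with $k$, because the problem is W[1]-hard. Must it also grow for segments? Or is the problem \emph{fixed-parameter tractable}, solvable in time $f(k)\,n^{O(1)}$?

One reason to ask comes from graph drawing. A drawing is \emph{$k$-quasi-planar} if no $k$ of its edges cross pairwise. The number of edges such a drawing can have has been studied at length~\cite{AAPPS,Valtr}. Checking whether a given straight-line drawing has this property is exactly our problem, and in this application $k$ is a small constant.

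A related method is Eppstein's algorithm for testing bipartiteness of segment intersection graphs~\cite{Epp}. It avoids looking at most of the crossings by exploiting the fact that the segments of one color are disjoint. They therefore have a consistent vertical order, and in each bundle of segments along the sweep line, the extreme segments of each color can stand in for all the others. When the coloring needed for this breaks down, the algorithm has found an odd cycle and can stop.

Our first step borrows the idea of grouping consecutive segments. We try to partition the segments crossing a vertical line into a few layers of disjoint segments; if this fails, we have found a clique and can stop. We then choose $k$ layers and keep track of a single boundary segment in each, the highest one still under consideration. If these $k$ segments do not all cross, we move some of the boundaries down.

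The difficulty is that, when two boundary segments miss each other, we usually cannot tell which of them is useless. We get around this by a pruning step, controlled by $O(k^2)$ guessed numbers of polylogarithmic size. One of the guesses preserves a clique, if there is any. Conversely, whenever anything survives the pruning, we show that the downward motion must end at a clique, even though it may discard other cliques along the way.

\section{New Results}

We prove the following.

\begin{itemize}
\item Among any $n$ segments in the plane, we can find $k$ pairwise intersecting ones, or determine that there are none, in time $n^2(k\log n)^{O(k^2)}$. For every fixed $\epsilon>0$ this is at most $2^{O(k^2\log k)}n^{2+\epsilon}$, so the problem is fixed-parameter tractable.
\item If a given line crosses all the segments, the time is $n(k\log n)^{O(k^2)}$, which is near-linear for every fixed $k$.
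\item We can test whether a straight-line drawing with $m$ edges is $k$-quasi-planar in time $m^2(k\log m)^{O(k^2)}$.
\end{itemize}

The algorithms are deterministic. They take the segments as input, rather than the abstract graph, and make no assumptions about slopes, lengths, or general position. The time bounds count arithmetic operations. The coordinates are used only in sign tests of polynomials of bounded degree, so for rational input each operation takes time polynomial in the length of a coordinate.

The closest prior work is by Chan~\cite{Chan}, who finds a $k$-clique in a segment intersection graph in time $O(n^{0.565k+O(1)})$. He also finds triangles in time $O(n^{1.408})$ and $4$-cliques in time close to $n^{24/13}$; in those two cases our bound for unrestricted segments is not an improvement. The clique problem is polynomial for segments with a bounded number of directions~\cite{KN}. The complementary problem of finding $k$ pairwise disjoint segments is W[1]-hard, as shown by Marx~\cite{Marx}. To our knowledge, it was not known whether the clique problem is W[1]-hard as well.

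Several of our ingredients are familiar. Fox and Pach~\cite{FP} showed that segments with no $k$-clique can be colored with polylogarithmically many colors, and Suk~\cite{Suk} that a number of colors depending only on $k$ suffices when they cross a common line. We prove a weaker bound, by the usual induction on neighborhoods, because we need a fast algorithm. Classifying disjoint pairs by vertical order and horizontal extent is a technique of Pach and T\"or\H{o}csik~\cite{PT}. Our pruning combines arc consistency~\cite{Mack} with the standard device of certifying an inequality by its most significant differing bit. The downward motion resembles the algorithm for max-closed constraints~\cite{JC}, although our constraints need not be max-closed. The main new step is Lemma~\ref{lem:descent}, which shows that conditions on pairs and triples of layers force a clique through all $k$ layers.

\section{Partition into Layers}

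Until Section~\ref{sec:alg}, we assume that no segment is vertical, that $2\le k\le n$, and that all segments meet one vertical line, the \emph{base}. We lengthen each segment infinitesimally at both ends, which does not change the intersection graph, and then shift the base by a much smaller amount. Both steps can be done symbolically~\cite{EM}. Afterwards the base contains no endpoint, and two segments meet on the base only if they are collinear.

Number the segments from $1$ to $n$ by their height on the base, from bottom to top, breaking ties arbitrarily. We call the number $y(a)$ of a segment $a$ its \emph{rank}. Let $L=\lceil\log_2(n+2)\rceil$.

The base has two \emph{sides}, $\Lf$ and $\Rt$. For a side $\sigma$, the \emph{$\sigma$-half} of $a$ is its part in the closed halfplane on that side, and its \emph{$\sigma$-tip} is its endpoint there. Its \emph{reach} $|a|_\sigma$ is the horizontal distance from the base to that tip. More generally, ``at distance $d$'' always refers to horizontal distance from the base. We write $a<_\sigma b$ if, on side $\sigma$, $a$ is strictly below $b$ at every distance from $0$ to $\min(|a|_\sigma,|b|_\sigma)$ inclusive. Two segments are disjoint if and only if one is below the other in this sense on both sides.

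\begin{lemma}
\label{lem:shield}
If $a<_\sigma g$ and $g<_\sigma b$, and $|g|_\sigma\ge\min(|a|_\sigma,|b|_\sigma)$, then $a<_\sigma b$.
\end{lemma}

\begin{proof}
Every vertical line that meets the $\sigma$-halves of both $a$ and $b$ also meets $g$, above $a$ and below~$b$.
\end{proof}

A \emph{layer} is a set of pairwise disjoint segments. The segments of a layer meet every vertical line in the order of their ranks.

\begin{lemma}
\label{lem:layers}
In time $O(kn\log^2 n)$ we can either find $k$ pairwise intersecting segments or partition the segments into at most $(6L)^{2k-2}$ layers.
\end{lemma}

\begin{proof}
Fix a side $\sigma$. We give a recursive procedure that, for a set $X$ of $m$ segments, either finds a $k$-clique or colors $X$ so that equally colored segments have disjoint $\sigma$-halves. For $k=1$ it returns any member of $X$, or uses no colors if $X$ is empty.

For larger $k$ and nonempty $X$, order $X$ by rank and start with the interval $I=X$. Let $g$ be a member of $I$ of greatest reach. If one of the two intervals of $I\setminus\{g\}$ has more than $m/2$ members, replace $I$ by it and repeat. When this stops, let the \emph{guards} be $g$ and the at most two members of $X$ that immediately precede and follow $I$. Each guard has reach at least that of every member of~$I$.

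Assign each other segment whose $\sigma$-half meets the $\sigma$-half of a guard to one such guard. Process the segments assigned to each guard recursively, with parameter $k-1$. If this returns a clique, add the guard to it and stop.

The unassigned segments fall into three parts: those in $I$ below $g$, those in $I$ above $g$, and those outside $I$. Each part has at most $m/2$ members. Two segments from different parts have a guard between them in rank, and at least one of them is in $I$, so their $\sigma$-halves are disjoint by Lemma~\ref{lem:shield}. We process the three parts recursively, with parameter $k$.

The recursion with parameter $k$ has at most $L$ levels, and the subproblems at any one level can share a palette. The number $c_k$ of colors therefore satisfies $c_1=0$ and $c_k\le 3L(1+c_{k-1})$, so $c_k\le(6L)^{k-1}$. The guards can be found in time $O(m\log m)$ by scanning $X$ in order of decreasing reach, and each segment takes part in at most $kL$ calls. Finally, run the procedure on both sides and group the segments by their pair of colors.
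\end{proof}

\section{Floors and Ceilings}

Fix a sequence $C_1,\dots,C_k$ of distinct layers from this partition. A \emph{sorted clique} is a sequence of pairwise intersecting segments $x_i\in C_i$ whose slopes are nondecreasing in $i$. Every $k$-clique is a sorted clique for some sequence of layers.

A steep segment has its best chance of rising above a shallow one on the right, and a shallow segment has its best chance of rising above a steep one on the left. Accordingly, let
\[
\sigma(i,j)=\begin{cases}\Rt&\text{if }i>j,\\ \Lf&\text{if }i<j.\end{cases}
\]
For $a\in C_i$ and $b\in C_j$, with $i\ne j$, write $a\lhd b$ if $a<_{\sigma(i,j)}b$. The side used in this definition depends only on the two layers. We do not assume that the slopes of arbitrary members of the layers are ordered like their indices. We call $a$ and $b$ \emph{compatible} if neither $a\lhd b$ nor $b\lhd a$.

\begin{lemma}
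\label{lem:compatible}
Compatible segments intersect. Any two members of a sorted clique are compatible.
\end{lemma}

\begin{proof}
Of two disjoint segments, one is below the other on both sides, so they are not compatible. Now suppose that $x_i\lhd x_j$ in a sorted clique. If $i>j$, then the height of $x_i$ minus that of $x_j$ is a nondecreasing function. It is negative at the right end of their common horizontal range, so it is negative throughout that range, and the two segments are disjoint, a contradiction. The case $i<j$ is the mirror image.
\end{proof}

We distinguish two kinds of incompatibility, according to which segment ends first. Suppose that $a\lhd b$, with $a\in C_i$, $b\in C_j$, and $\sigma=\sigma(i,j)$. If $|b|_\sigma\ge|a|_\sigma$, we call $b$ a \emph{ceiling} of $a$. Otherwise we call $a$ a \emph{floor} of $b$. For a segment $a$ in one of the layers other than $C_j$, define
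\begin{align*}
\alpha_j(a)&=\text{the largest rank of a floor of $a$ in $C_j$, or $0$ if there is none,}\\
\beta_j(a)&=\text{the smallest rank of a ceiling of $a$ in $C_j$, or $n+1$ if there is none.}
\end{align*}
These numbers always refer to the full layers; they will not be updated when we discard segments.

\begin{lemma}
\label{lem:window}
Let $a\in C_i$ and $b\in C_j$, with $i\ne j$. If $y(b)\ge\beta_j(a)$ then $a\lhd b$, and if $y(b)\le\alpha_j(a)$ then $b\lhd a$. In particular, if $a$ and $b$ are compatible then
\[
\alpha_j(a)<y(b)<\beta_j(a).
\]
All the numbers $\alpha_j(a)$ and $\beta_j(a)$ can be computed in time $O(k^2n\log n)$.
\end{lemma}

\begin{proof}
If $y(b)\ge\beta_j(a)$, then $b$ is the lowest ceiling of $a$ in $C_j$ or lies above that ceiling, and in the second case Lemma~\ref{lem:shield} applies. Floors are symmetric.

To compute the numbers, sweep a vertical line outward from the base on each side, keeping the segments of each layer that meet it in a balanced search tree. When the sweep line reaches the $\sigma(i,j)$-tip of $a$, the ceilings of $a$ in $C_j$ are the segments in the tree for $C_j$ that are above $a$ both at the base and at this tip. Each of these two conditions selects a suffix of the tree's order, so two searches find $\beta_j(a)$. We find $\alpha_j(a)$ similarly, at the other tip.
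\end{proof}

If $a\in C_g$ and $b\in C_h$ are compatible, and $a$ is strictly below $b$ at the base, then they meet at a point on side $\sigma(g,h)$. We let $\Delta(a,b)$ be the closed triangle bounded by $a$, $b$, and the base.

\section{Descent to a Clique}

Suppose we have nonempty subsets $A_i\subseteq C_i$, and a symmetric relation between segments of different layers whose related pairs we call \emph{partners}. We say that these subsets are \emph{coherent} if they satisfy the following three conditions.

\begin{itemize}
\item[(C1)] Partners are compatible, and for all $i\ne j$ each member of $A_i$ has a partner in $A_j$.
\item[(C2)] Let $z\in A_i$ and $p\in A_m$, where $i,m\ne j$ and possibly $i=m$. If $\alpha_j(p)<\beta_j(z)$, then some $b\in A_j$ has $\alpha_j(p)<y(b)<\beta_j(z)$.
\item[(C3)] Let $a\in A_g$ and $b\in A_h$ be partners, with $a$ strictly below $b$ at the base, and let $c\in A_i$ with $i\ne g,h$. If the $\sigma(g,h)$-tip of $c$ lies in $\Delta(a,b)$, then $y(a)<\beta_h(c)$ and $\alpha_g(c)<y(b)$.
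\end{itemize}

In the next section we show how to find coherent subsets. Here we show that they are all we need.

\begin{lemma}
\label{lem:descent}
If $A_1,\dots,A_k$ are coherent, then there are pairwise intersecting segments $t_i\in A_i$. Given the subsets in order of rank, and the numbers $\beta_j(a)$, we can find these segments in time $O(k^2n)$.
\end{lemma}

\begin{proof}
We maintain a \emph{top} $t_i\in A_i$ for each $i$, initially the highest member of $A_i$. A member of $A_i$ is \emph{active} if its rank is at most $y(t_i)$. We maintain the following invariant:
\begin{quote}
No top is a floor of an active segment.
\end{quote}
This holds initially, because each $p\in A_m$ has a partner in every other $A_j$, and so $y(t_j)>\alpha_j(p)$ by Lemma~\ref{lem:window}.

If no top is a ceiling of another top, then by the invariant the tops are pairwise compatible, and we return them. Otherwise, for all $j$ simultaneously, we replace $t_j$ by the highest active segment $t'_j\in A_j$ such that
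\[
y(t'_j)<\beta_j(t_i)\quad\text{for all }i\ne j.
\]
Such a segment exists: if $t_j$ itself does not qualify, then a partner of the top $t_i$ minimizing $\beta_j(t_i)$ does. At least one top moves down in each round, so there are at most $n$ rounds. Each takes time $O(k^2)$ plus the number of segments passed over.

It remains to show that a round preserves the invariant. Below, ``active'' refers to the old tops. We first observe that
\begin{equation}
\label{eq:star}
\text{if $q\in A_h$ has $y(q)\le y(t'_h)$, then $t_i\lhd q$ is false for all $i\ne h$.}
\end{equation}
Indeed, $q$ is not a ceiling of $t_i$, because $y(q)<\beta_h(t_i)$, and $t_i$ is not a floor of $q$, by the invariant.

Suppose for a contradiction that $t'_j$ is a floor of some $p\in A_m$ with $y(p)\le y(t'_m)$. By the invariant, $t'_j\ne t_j$. Choose $i\ne j$ to minimize $\beta_j(t_i)$, and let $z=t_i$. Then $\beta_j(z)\le y(t_j)$, and $t'_j$ is the highest member of $A_j$ with rank less than $\beta_j(z)$.

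If $\alpha_j(p)<\beta_j(z)$, then (C2) gives a segment $b\in A_j$ with $y(t'_j)\le\alpha_j(p)<y(b)<\beta_j(z)$, which is impossible. Hence $\beta_j(z)\le\alpha_j(p)$. Let $u\in C_j$ be the ceiling of $z$ with rank $\beta_j(z)$, and let $v\in C_j$ be the floor of $p$ with rank $\alpha_j(p)$. Their heights on the base are in the order
\begin{equation}
\label{eq:order}
z<u\le v<p.
\end{equation}
In particular $i\ne m$, since $p$ is active and higher than the top $z$.

Let $\tau=\sigma(i,m)$. From now on all reaches and distances are measured on side $\tau$. Let $d=\min(|z|,|p|)$. By~\eqref{eq:star} we do not have $z<_\tau p$. Since $z$ is below $p$ at the base, and both are straight,
\begin{equation}
\label{eq:meet}
\text{$z$ is at least as high as $p$ at distance $d$.}
\end{equation}
If $\sigma(i,j)=\sigma(j,m)$, then $j$ is between $i$ and $m$, and both of these sides equal $\tau$. Otherwise exactly one of them does. This gives three cases.

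\medskip\noindent
\emph{Case 1: $\sigma(i,j)=\sigma(j,m)=\tau$.}
By Lemma~\ref{lem:window}, $z<_\tau v$. Since $v$ is a floor of $p$, we have $v<_\tau p$ and $|v|>|p|$. Lemma~\ref{lem:shield} gives $z<_\tau p$, contradicting~\eqref{eq:meet}.

\medskip\noindent
\emph{Case 2: $\sigma(i,j)=\tau\ne\sigma(j,m)$.}
Here $\sigma(m,j)=\tau$. Let $e\in A_j$ be a partner of $p$, so that $y(e)>\alpha_j(p)\ge y(u)$. We will show that the tip of $z$ lies in $\Delta(p,e)$.

Let $w$ be the lower of $e$ and $t_j$. Then $w$ is active and $y(w)\ge\beta_j(z)$. Hence $z<_\tau w$, and the invariant implies that $|w|\ge|z|\ge d$. By~\eqref{eq:meet}, $w$ is strictly above $p$ at distance $d$. If $w$ were strictly below $p$ at the base, then by straightness it would stay below $p$ on the side opposite $\tau$, which says that $w\lhd p$. This is ruled out by (C1) if $w=e$, and by~\eqref{eq:star} if $w=t_j$. Nor can $w$ and $p$ meet on the base, since they are not collinear. So $w$ is strictly above $p$ at all distances from $0$ to $d$.

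The segment $e$ equals $w$ or lies above it, so $e$ starts above $p$ and does not meet $p$ on side $\tau$ within distance $d$. As $p$ and $e$ are compatible, they meet on that side at some distance $D>d$.

Now consider $u$. It satisfies $z<_\tau u$ and $|u|\ge|z|$. By~\eqref{eq:order} and~\eqref{eq:meet}, it is below $p$ at the base and above $p$ at distance $d$, so it remains above $p$ at all greater distances. It also lies below $e$. It must therefore end before $p$ and $e$ meet, and
\[
|z|\le|u|<D\le|p|.
\]
Thus $d=|z|$, and the $\tau$-tip of $z$ is on or above $p$ and below $e$. It lies in $\Delta(p,e)$, so (C3) gives $y(p)<\beta_j(z)=y(u)$, contradicting~\eqref{eq:order}.

\medskip\noindent
\emph{Case 3: $\sigma(j,m)=\tau\ne\sigma(i,j)$.}
Here $\sigma(j,i)=\tau$. Let $w=t'_j$, and let $e\in A_j$ be a partner of $z$. Since $y(e)<\beta_j(z)$, we have $y(e)\le y(w)<y(v)$. We will show that the tip of $p$ lies in $\Delta(e,z)$.

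Because $w$ is a floor of $p$, we have $w<_\tau p$ and $|w|>|p|\ge d$. By~\eqref{eq:meet}, $w$ is strictly below $z$ at distance $d$. If $z$ were strictly below $w$ at the base, then it would stay below $w$ on the side opposite $\tau$. That says $z\lhd w$, which is ruled out by~\eqref{eq:star}. The two are not collinear, so they do not meet on the base either. So $w$ is strictly below $z$ at all distances from $0$ to $d$.

The segment $e$ equals $w$ or lies below it. As $e$ and $z$ are compatible, they therefore meet on side $\tau$ at some distance $D>d$.

Now consider $v$. It satisfies $v<_\tau p$ and $|v|>|p|$. By~\eqref{eq:order} and~\eqref{eq:meet}, it is above $z$ at the base and below $z$ at distance $d$, so it remains below $z$ at all greater distances. It also lies above $e$. Hence
\[
|p|<|v|<D\le|z|.
\]
Thus $d=|p|$, and the $\tau$-tip of $p$ is above $e$ and on or below $z$. It lies in $\Delta(e,z)$, so (C3) gives $y(v)=\alpha_j(p)<y(z)$, again contradicting~\eqref{eq:order}.
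\end{proof}

\section{Pruning the Layers}

We now describe how to produce coherent subsets. All ranks, and all the numbers $\alpha_j(a)$ and $\beta_j(a)$, are $L$-bit integers. A \emph{level} is a bit position $\lambda\in\{0,\dots,L-1\}$. The \emph{$\lambda$-cell} of an integer $s$ is the number $\lfloor s/2^{\lambda+1}\rfloor$ formed by its bits above position $\lambda$. We write $s\prec_\lambda t$ if $s$ and $t$ have the same $\lambda$-cell, bit $\lambda$ of $s$ is zero, and bit $\lambda$ of $t$ is one. Thus $s<t$ if and only if $s\prec_\lambda t$ for some level $\lambda$.

A \emph{profile} consists of the following data:
\begin{itemize}
\item for each ordered pair $(i,j)$ of distinct indices, two levels $\lambda_{ij}$ and $\mu_{ij}$;
\item for each unordered pair of distinct indices, an orientation $(g,h)$ of the pair, a level $\nu_{gh}$, a prime $q_{gh}$ among the first $kL+1$ primes, and a residue $r_{gh}$ modulo $q_{gh}$.
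\end{itemize}
There are $(k\log n)^{O(k^2)}$ profiles. Fix one of them. For each oriented pair $(g,h)$, we declare $a\in C_g$ and $b\in C_h$ to be partners if
\begin{equation}
\label{eq:partner}
\alpha_h(a)\prec_{\lambda_{gh}}y(b)\prec_{\mu_{gh}}\beta_h(a),\qquad
\alpha_g(b)\prec_{\lambda_{hg}}y(a)\prec_{\mu_{hg}}\beta_g(b),\qquad
y(a)\prec_{\nu_{gh}}y(b).
\end{equation}

\begin{lemma}
\label{lem:helly}
Let $A_i\subseteq C_i$ be nonempty sets such that, for all $i\ne j$, each member of $A_i$ has a partner in $A_j$. Then (C1) and (C2) hold.
\end{lemma}

\begin{proof}
By~\eqref{eq:partner}, neither of two partners is a floor or a ceiling of the other. So partners are compatible, and (C1) holds.

For (C2), let $z\in A_i$ and $p\in A_m$, and write $\alpha=\alpha_j(p)$, $\beta=\beta_j(z)$, $\lambda=\lambda_{mj}$, and $\mu=\mu_{ij}$. Assume that $\alpha<\beta$. Let $e,b\in A_j$ be partners of $p$ and $z$ respectively, so that $\alpha\prec_\lambda y(e)$ and $y(b)\prec_\mu\beta$. Every member of $A_j$ has partners in $A_m$ and in $A_i$, so its rank has a one in position $\lambda$ and a zero in position $\mu$. In particular $\lambda\ne\mu$.

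If $\mu>\lambda$, then $\lfloor\alpha/2^\mu\rfloor=\lfloor y(e)/2^\mu\rfloor$, and this number is even. The number $\lfloor\beta/2^\mu\rfloor$ is odd and at least as large, so it is strictly larger. Hence $\alpha<y(e)<\beta$.

If $\lambda>\mu$, then $\lfloor\beta/2^\lambda\rfloor=\lfloor y(b)/2^\lambda\rfloor$, and this number is odd. The number $\lfloor\alpha/2^\lambda\rfloor$ is even and no larger, so it is strictly smaller. Hence $\alpha<y(b)<\beta$.
\end{proof}

To enforce (C3), we show that all the triangles containing a given tip come from a single cell. Fix an oriented pair $(g,h)$, and work on side $\sigma(g,h)$. By the \emph{cell} of a segment we mean the $\nu_{gh}$-cell of its rank; partners in $C_g$ and $C_h$ have the same cell.

If $a\in C_g$ has a partner in $C_h$ that is strictly above it at the base, we define its \emph{trimmed half} to be its part between the base and the point where it meets its highest partner in $C_h$. This part includes the point where $a$ meets any other partner $b\in C_h$ that starts strictly above it. Otherwise, at the end of the trimmed half, $b$ would still be above $a$, and hence above the highest partner.

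For a segment $c$ in a third layer, shoot a ray vertically downward from the $\sigma(g,h)$-tip of $c$, including the tip itself. If the ray hits a trimmed half, let $\kappa_{gh}(c)$ be the cell of the first segment hit in this way. Otherwise $\kappa_{gh}(c)$ is undefined.

\begin{lemma}
\label{lem:cell}
Let $a\in C_g$ and $b\in C_h$ be partners, with $a$ strictly below $b$ at the base. If the $\sigma(g,h)$-tip of $c$ lies in $\Delta(a,b)$, then $\kappa_{gh}(c)$ is the cell of $a$ and $b$.
\end{lemma}

\begin{proof}
Let the tip be at distance $d>0$. The ray meets the trimmed half of $a$, so the first segment $a^*$ that it hits has $y(a^*)\ge y(a)$. Suppose that $a^*$ has a larger cell than $a$, and let $b^*$ be its highest partner in $C_h$. Then
\[
y(a)<y(b)<y(a^*)<y(b^*).
\]
The segment $a^*$ is at least as high as $b$ at the base. At distance $d$ it is no higher than $b$, because the tip lies between them. So it is no higher than $b$ at all greater distances.

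Let $D\ge d$ be the smaller of the two distances at which $a$ meets $b$ and $a^*$ meets $b^*$. All four segments extend to distance $D$, and their heights there are in the order $a<a^*\le b<b^*$. Thus neither pair meets at distance $D$, a contradiction.
\end{proof}

If $\kappa=\kappa_{gh}(c)$ is defined, let $M=(2\kappa+1)2^{\nu_{gh}}$. Any partners $a\in C_g$ and $b\in C_h$ with cell $\kappa$ have $y(a)<M\le y(b)$. We say that $c$ \emph{objects} to the cell $\kappa$ unless
\[
\alpha_g(c)<M\le\beta_h(c).
\]
For each oriented pair, a segment objects to at most one cell. Like the partner relation, objections are defined from the full layers and are not updated.

We now \emph{prune} the layers, in two steps.
\begin{enumerate}
\item For each oriented pair $(g,h)$, discard the members of $C_g$ whose cell is not congruent to $r_{gh}$ modulo $q_{gh}$. Also discard every segment that objects to a cell congruent to $r_{gh}$ modulo $q_{gh}$.
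\item As long as some remaining segment has no remaining partner in one of the other $k-1$ layers, discard it.
\end{enumerate}
Let $A_i$ be what remains of $C_i$. By the second step, these sets are either all empty or all nonempty.

\begin{lemma}
\label{lem:sound}
For every profile, if the sets $A_i$ are nonempty, then they are coherent.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:helly} gives (C1) and (C2). Let $a$, $b$, and $c$ be as in (C3). Since $a$ and $b$ are partners with $y(a)<y(b)$, the profile orients their pair of indices as $(g,h)$. By Lemma~\ref{lem:cell}, their cell is $\kappa_{gh}(c)$. This cell is congruent to $r_{gh}$, because $a$ was not discarded, and so $c$ does not object to it, because $c$ was not discarded. Therefore $y(a)<M\le\beta_h(c)$ and $\alpha_g(c)<M\le y(b)$.
\end{proof}

\begin{lemma}
\label{lem:complete}
If there is a sorted clique, then for some profile the sets $A_i$ are nonempty.
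\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be a sorted clique. By Lemmas~\ref{lem:compatible} and~\ref{lem:window}, $\alpha_j(x_i)<y(x_j)<\beta_j(x_i)$ for all $i\ne j$. Orient each pair so that $y(x_g)<y(x_h)$. We can then choose the levels so that~\eqref{eq:partner} holds for every two members of the clique.

Fix an oriented pair $(g,h)$, let $\kappa$ be the cell of $x_g$ and $x_h$, and define $M$ from $\kappa$ as above. No other $x_i$ objects to $\kappa$, because
\[
\alpha_g(x_i)<y(x_g)<M\le y(x_h)<\beta_h(x_i).
\]
So the members of the clique object to at most $k-2$ cells, each differing from $\kappa$ by a nonzero amount less than $2^L$. These differences have at most $kL$ prime factors in all. Let $q_{gh}$ be one of the first $kL+1$ primes that divides none of them, and let $r_{gh}=\kappa\bmod q_{gh}$.

With this profile, the first step discards no $x_i$. Neither does the second, since the $x_i$ are partners of each other.
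\end{proof}

\begin{lemma}
\label{lem:time}
For each profile, the sets $A_i$ can be computed in time $O(k^3n\log n)$.
\end{lemma}

\begin{proof}
Each of the five relations in~\eqref{eq:partner} compares a number determined by $a$ with a number determined by $b$. It consists of a test on one bit of each number and a test that their cells are equal. For each pair of layers, take the segments that pass their bit tests and sort them into buckets by their five cells. Then segments of the two layers are partners exactly when they share a bucket. The buckets give the highest partner of each segment, and so the trimmed halves.

The trimmed halves for one pair of layers are disjoint, so one plane sweep answers all the ray shooting queries from a third layer in time $O(n\log n)$. This handles the first step.

For the second step, count the remaining members of each bucket from each of its two layers. Discard the segments that lie in no bucket for some pair of layers containing their own. Whenever a count is zero, discard the rest of that bucket. Each segment lies in at most $k-1$ buckets, so this takes time $O(kn)$.
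\end{proof}

\section{Finding Cliques}
\label{sec:alg}

Table~\ref{tbl:alg} puts these steps together.

\begin{table}[ht]
{\small
\begin{verbatim}
partition the segments into layers
if this finds k pairwise intersecting segments:
    return them
for each sequence C[1], ..., C[k] of distinct layers:
    compute the highest floors and lowest ceilings
    for each profile:
        prune C[1], ..., C[k] to get A[1], ..., A[k]
        if these sets are nonempty:
            let t[i] be the highest member of A[i], for each i
            while some top is a ceiling of another top:
                simultaneously lower each t[j] as little as possible
                    to get below all ceilings of the current tops
            return t[1], ..., t[k]
report that there is no clique of size k
\end{verbatim}}
\caption{Finding a $k$-clique among segments that cross a vertical line.}
\label{tbl:alg}
\end{table}

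\begin{theorem}
\label{thm:line}
Suppose we are given $n$ segments and a line that meets all of them and contains none. Then in time $n(k\log n)^{O(k^2)}$ we can find $k$ pairwise intersecting segments, or determine that there are none.
\end{theorem}

\begin{proof}
Apply an affine transformation that makes the line vertical, and run the algorithm of Table~\ref{tbl:alg}. Whenever the pruned sets are nonempty, they are coherent by Lemma~\ref{lem:sound}, and the descent returns a $k$-clique by Lemma~\ref{lem:descent}. Conversely, suppose that a $k$-clique exists and that Lemma~\ref{lem:layers} does not find one. The members of the clique lie in distinct layers, so they form a sorted clique for one of the sequences that we try. By Lemma~\ref{lem:complete}, some profile for that sequence leaves nonempty sets.

There are at most $(6L)^{(2k-2)k}$ sequences of layers and $(k\log n)^{O(k^2)}$ profiles. By Lemmas~\ref{lem:window}, \ref{lem:descent}, and~\ref{lem:time}, each combination takes time $O(k^3n\log n)$.
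\end{proof}

\begin{theorem}
\label{thm:main}
Given any $n$ segments in the plane, in time $n^2(k\log n)^{O(k^2)}$ we can find $k$ pairwise intersecting segments, or determine that there are none. In particular, this problem is fixed-parameter tractable with parameter $k$.
\end{theorem}

\begin{proof}
Shear the plane so that no segment is vertical. The horizontal projections of pairwise intersecting segments are pairwise intersecting intervals, so they all contain the rightmost of their left endpoints. It therefore suffices to apply Theorem~\ref{thm:line} once for each of the $n$ left endpoints, to the segments that meet the vertical line through it.

For all $s,\epsilon>0$ we have $\ln n\le(s/\epsilon)n^{\epsilon/s}$, and hence $(\ln n)^s\le(s/\epsilon)^sn^\epsilon$. Taking $s=O(k^2)$ shows that, for fixed $\epsilon$, the time is at most $2^{O(k^2\log k)}n^{2+\epsilon}$.
\end{proof}

By trying $k=2,3,\dots$ in turn, we can find a maximum clique within a bound of the same form, with $k$ replaced by the clique number. This takes polynomial time whenever the clique number is $O(\sqrt{\log n/\log\log n})$.

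\begin{corollary}
Given a straight-line drawing of a graph with $m$ edges, in time $m^2(k\log m)^{O(k^2)}$ we can either find $k$ pairwise crossing edges or determine that the drawing is $k$-quasi-planar.
\end{corollary}

\begin{proof}
In a drawing, no vertex lies in the interior of an edge. In time $O(m^2)$, shorten each edge at both ends, by too little to lose any of its crossings. Two shortened segments intersect exactly when the corresponding edges cross. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

We have shown that cliques of any fixed size in a set of line segments can be found in near-quadratic time, and in near-linear time when the segments cross a common line. Cliques and independent sets of segments are both NP-hard to maximize, but unless $\mathrm{FPT}=\mathrm{W}[1]$ their parameterized complexities differ.

Several questions remain. Our general algorithm loses a factor of $n$ by trying the vertical lines one at a time. Can a sweep share the work among them, to give a subquadratic bound for every fixed $k$? Can the dependence on $k$ be reduced to $2^{O(k\log k)}$ or $2^{O(k)}$? Is the problem still fixed-parameter tractable when we are given only the graph? Finally, Lemma~\ref{lem:layers} makes no use of straightness, but the rest of the argument does. For which other classes of curves, such as pseudo-segments or polygonal paths with few bends, can small cliques be found as quickly?

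\end{document}
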